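\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mbox{d}}
\newcommand{\rs}{r_{\rm s}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{On the Wavevector and Range of the Charge Density Wave in Dilute Electron Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electron gases in a rigid neutralizing background are treated without
approximating the dielectric function. The compressibility is proved to
be negative for $\rs\geq7$ in two dimensions and $\rs\geq29$ in three,
and a test charge to be overscreened for $\rs>9.3$ and $\rs>32$,
respectively. In two dimensions, the accompanying charge density wave is
determined at low density, using the recently established universal
optimality of the triangular lattice. In every ground state, its
wavevector tends to $2.69\,k_{\rm F}$ and its damping to zero. Up to
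logarithms, the electrons are positionally ordered over at least
$\rs^{1/4}$ interparticle distances and orientationally ordered over at
least $\rs^{1/2}$. All bounds hold in the thermodynamic limit.
\end{abstract}

\maketitle

\section{Introduction}
The chemical potential of a dilute electron gas falls when its density
is raised. This negative compressibility was measured in the
two-dimensional electron gas (2DEG) by Eisenstein, Pfeiffer, and West
\cite{EPW}. According to Monte Carlo data \cite{TC,CeAd}, it sets in at
$\rs\approx2.03$ in two dimensions (2D) and at $\rs\approx5.25$ in three
(3D). Here, $\rs$ is the radius of the disk or ball containing one
electron on average, in units of the Bohr radius $a_0$.

Schakel \cite{Schakel} argued that the ground state in this regime is an
exponentially damped charge density wave (CDW). He inserted parametrized
local-field corrections in the static dielectric function
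$\epsilon(q,0)$, truncated its expansion in $q$, and found a complex
zero. Its real part gives the period of the CDW and its imaginary part
the damping. In 2D, the damping came out larger than the real part up to
$\rs=40$, where the parametrization ends.

That $\epsilon(q,0)$ may be negative in a stable system had been
explained by Dolgov, Kirzhnits, and Maksimov \cite{DKM}. The resulting
overscreening has since been studied with improved model kernels
\cite{Takada,KR} and by diffusion Monte Carlo \cite{Gunes}. Simulations
also indicate that the 2DEG forms a Wigner crystal \cite{Wigner} beyond
$\rs\approx31$ \cite{DN}. These results rest on approximate kernels or
on trial wave functions for finite systems. Proofs of crystallization in
the quantum electron gas have, to our knowledge, been restricted to one
dimension \cite{BL,JJ}.

For classical charges in the plane, much more has recently become known.
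A preprint by OpenAI \cite{OpenAI} proves the universal optimality of
the triangular lattice, conjectured by Cohn and Kumar \cite{CK}. As
Petrache and Serfaty \cite{PS} had shown, this fixes the minimum of the
classical Coulomb energy. The preprint makes no claim about defects or
quantum crystallization. Muratov and Simon \cite{MS} announced a
different proof of the classical minimum, with uniqueness and rigidity.
For charges kept a fixed distance apart, they bound the number of
defects by the excess energy. If there are no defects at all, they also
bound the displacements from a lattice. Neither condition can be assumed
in a macroscopic quantum system, whose excess energy is extensive.

In this paper, we work with the exact many-body ground state. The next
two sections prove overscreening and negative compressibility in 2D and
3D, with explicit thresholds that lie inside the fluid range found in
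simulations. The main result, stated in Sec.~\ref{sec:CDW}, gives the
wavevector and amplitude of the CDW in a dilute 2DEG and shows that its
damping tends to zero. The proof is completed in Sec.~\ref{sec:order},
where the CDW is shown to be a triangular crystal over distances that
grow as powers of $\rs$. Bosons and impurities are discussed in
Sec.~\ref{sec:Bose}, along with what remains unproved.

\section{Overscreening}\label{sec:over}
Consider $N$ electrons of density $n$ in $d=2$ or $3$ dimensions.
Lengths are measured in units of $n^{-1/d}$ and energies in units of
$e^2n^{1/d}$. We impose periodic boundary conditions, with a period
lattice $\Gamma$ whose cell has volume $N$ and any fixed shape.
Throughout, $N$ is taken sufficiently large. The letters $C$ and $c$
denote positive constants independent of $N$ and $\rs$, which may change
from line to line.

Let $X$ be the set of the positions $x_1,\dots,x_N$ and their periodic
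images, and let $\rho_{\bf q}=\sum_j\ee^{-\ii{\bf q}\cdot x_j}$, with
${\bf q}$ reciprocal to $\Gamma$. By Poisson summation,
\begin{align}
\theta_X(t)&\equiv\frac1N\sum_{j=1}^N\sum_{y\in X}\ee^{-\pi t|y-x_j|^2}
\nonumber\\
&=t^{-d/2}\sum_{\bf q}\frac{|\rho_{\bf q}|^2}{N^2}\,\ee^{-q^2/4\pi t}.
\label{theta}
\end{align}
Since $1/r=\int_0^\infty\dd t\,t^{-1/2}\ee^{-\pi tr^2}$, the Coulomb
energy per electron, background included, has the Ewald form
\begin{equation}\label{u}
u(X)=\frac12\int_0^\infty\frac{\dd t}{\sqrt t}
\left[\theta_X(t)-1-t^{-d/2}\right].
\end{equation}
The Hamiltonian is
\begin{equation}
H=-\frac\gamma2\sum_j\nabla_j^2+Nu(X),\qquad\gamma=a_0n^{1/d},
\end{equation}
so that $\gamma=1/(\sqrt\pi\,\rs)$ in 2D and $\gamma=(3/4\pi)^{1/3}/\rs$
in 3D. Angular brackets denote the average in an arbitrary ground state
$|0\rangle$, and $S({\bf q})=\langle|\rho_{\bf q}|^2\rangle/N$ is its
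structure factor.

For ${\bf q}\neq0$, assign to each eigenstate $|\nu\rangle$, of
excitation energy $\omega_\nu$, the weight
\begin{equation}
W_\nu=\frac{|\langle\nu|\rho_{\bf q}|0\rangle|^2
+|\langle\nu|\rho_{-\bf q}|0\rangle|^2}{2N}.
\end{equation}
The static dielectric function is given by \cite{PN}
\begin{equation}
1-\frac1{\epsilon({\bf q},0)}=2v(q)\sum_\nu\frac{W_\nu}{\omega_\nu},
\end{equation}
with $v(q)=2\pi/q$ in 2D and $4\pi/q^2$ in 3D. The right side is read as
$+\infty$ if a state with $\omega_\nu=0$ has nonzero weight. The weights
add up to $S({\bf q})$, while $\sum_\nu W_\nu\omega_\nu=\gamma q^2/2$ by
the $f$-sum rule. The Cauchy-Schwarz inequality then yields the familiar
bound
\begin{equation}\label{CS}
1-\frac1{\epsilon({\bf q},0)}\geq
\frac{8\pi(d-1)}{\gamma}\,\frac{S({\bf q})^2}{q^{d+1}}.
\end{equation}

To exploit it, we show that $S$ cannot be small for all $q$ up to a few
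Fermi wavevectors. The argument is of the type used to bound sphere
packings \cite{CE}. Let ${\bf k}$ and ${\bf k}'$ be independent random
vectors reciprocal to $\Gamma$, each with probability proportional to
$\max(1-k^2/36,0)$. Let $p({\bf q})$ be the distribution of ${\bf
k}+{\bf k}'$, which vanishes for $q\geq12$. The function $\sum_{\bf
q}p({\bf q})\ee^{\ii{\bf q}\cdot x}$ is the square of a real function
and equals one at $x=0$. Summing it over all $x=x_i-x_j$ and keeping
only the terms $i=j$, we find
\begin{equation}\label{LP}
\sum_{{\bf q}\neq0}p({\bf q})S({\bf q})\geq1-Np(0).
\end{equation}
Put $\overline{q^2}=\sum_{\bf q}p({\bf q})q^2$. For $N\to\infty$, the
sums defining $p$ become elementary integrals, and
\begin{equation}
\left(Np(0),\overline{q^2}\right)\to
\begin{cases}
(4\pi/27,\ 24),&d=2,\\
(5\pi^2/126,\ 216/7),&d=3.
\end{cases}
\end{equation}
By Jensen's inequality, $\sum_{\bf q}p({\bf
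q})q^{(d+1)/2}\leq(\overline{q^2})^{(d+1)/4}$. Equation (\ref{LP})
therefore requires that
\begin{equation}
\frac{S({\bf q})}{q^{(d+1)/2}}\geq
\frac{1-Np(0)}{(\overline{q^2})^{(d+1)/4}}
\end{equation}
for some $0<q<12$. For large $N$, the right side exceeds $0.0492$ in 2D
and $0.0197$ in 3D. Substitution in Eq.~(\ref{CS}) gives, at every
density,
\begin{equation}\label{over}
\min_{0<q<12}\frac1{\epsilon({\bf q},0)}\leq
\begin{cases}
1-\rs/9.3,&d=2,\\
1-\rs/32,&d=3.
\end{cases}
\end{equation}
In both cases $q<5k_{\rm F}$, with $k_{\rm F}$ the Fermi wavevector of
the unpolarized gas.

The cloud induced by a test charge $Z$ has the Fourier components
$Z(1/\epsilon-1)$. For a cloud of one sign and total charge $-Z$, none
of them can exceed $|Z|$ in magnitude. Equation (\ref{over}) excludes
such ordinary screening for $\rs>9.3$ in 2D and $\rs>32$ in 3D, and
shows that the overscreening grows at least linearly with $\rs$.

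\section{Negative Compressibility}\label{sec:kappa}
Let $f(n)$ be the ground-state energy per unit volume in physical units,
at fixed $N$ and cell shape, so that the inverse compressibility is
$1/\kappa=n^2f''(n)$. We bound it by Fock's scaling method \cite{Fock}.
Dilating the ground state at density $n$ gives a trial state at any
other density $n'$. Its kinetic energy density is proportional to
$n'^{\,1+2/d}$ and its Coulomb energy density to $n'^{\,1+1/d}$. Their
sum touches $f$ from above at $n'=n$. With $E=\langle H\rangle/N$, it
follows that
\begin{equation}\label{kappa1}
\frac{1}{e^2n^{1+1/d}\kappa}\leq
\frac{2(d+2)(E-\langle u\rangle)+(d+1)\langle u\rangle}{d^2}.
\end{equation}
Where $f$ is not smooth, $f''$ stands for the upper limit of the
symmetric second difference quotient.

The two forms in Eq.~(\ref{theta}) show that
$\theta_X(t)\geq\max(1,t^{-d/2})$, as also noted in Ref.~\cite{LR}.
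Equation (\ref{u}) then gives $u\geq-d/(d-1)$, a bound of the type found
by Lieb and Narnhofer \cite{LN}. The right side of Eq.~(\ref{kappa1}) is
thus at most $2(E+5/4)$ in 2D and $(10/9)(E+9/10)$ in 3D. It remains to
bound $E$ from above.

In 2D, we use the fully polarized Fermi sea. Its energy per electron
tends to the Hartree-Fock value $\sqrt\pi/\rs-8/(3\sqrt\pi)$ for
$N\to\infty$.

In 3D, and again in the next section, we place the electrons on a
lattice. Let $\Lambda$ be the body-centered cubic (3D) or triangular
(2D) lattice of unit density. There are unit-density lattices
$\Lambda_N$ that contain $\Gamma$ and tend to $\Lambda$ for
$N\to\infty$. For commensurate cells, one takes $\Lambda_N=\Lambda$. For
general cells, one applies to the dual of $\Gamma$ the theorem that the
sublattices of index $N$ of a fixed lattice, suitably rescaled, become
equidistributed in the space of lattices \cite{COU}.

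Center on each site of $\Lambda_N$ an orbital proportional to $\sin(\pi
r/b)/r$ for $r<b$ and zero beyond, with $b=0.545$. The orbitals do not
overlap, so that their Slater determinant has no exchange energy. The
kinetic energy per electron is $\gamma\pi^2/2b^2$, and an orbital has
the mean square radius $\overline{r^2}=b^2(1/3-1/2\pi^2)$. Away from its
singularities, the periodic pair potential has the Laplacian $4\pi/N$.
By the mean-value theorem, smearing the charges raises the energy of
each pair by $4\pi\overline{r^2}/3N$. With the Madelung energy
$u(\Lambda)=-1.4442$ \cite{CM}, we obtain
\begin{equation}
E\leq u(\Lambda_N)+\frac{2\pi}3\overline{r^2}+\frac{\gamma\pi^2}{2b^2}
\leq-1.268+\frac{10.31}{\rs}.
\end{equation}

The two trial states give
\begin{equation}\label{kappa}
\frac{1}{e^2n^{1+1/d}\kappa}\leq
\begin{cases}
3.55/\rs-0.509,&d=2,\\
11.5/\rs-0.408,&d=3.
\end{cases}
\end{equation}
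The right side is negative for $\rs\geq7$ in 2D and $\rs\geq29$ in 3D.
Because $f$ is continuous and the bound does not depend on $N$, both $f$
and any of its limits for $N\to\infty$ are strictly concave in these
ranges, whatever phase transitions occur there.

\section{Weakly Damped CDW}\label{sec:CDW}
From here on, $d=2$. The triangular lattice $\Lambda$ has the spacing
$\ell=(2/\sqrt3)^{1/2}$. Its reciprocal lattice is again triangular,
with spacing
\begin{equation}
G=2\pi\ell\approx2.69\,k_{\rm F}.
\end{equation}
We introduce a length $\xi$ and a small parameter $\eta$ by
\begin{equation}
\xi=\frac{\rs^{1/4}}{\sqrt{\ln\rs}},\qquad
\eta=\frac1{\xi^2}=\frac{\ln\rs}{\sqrt{\rs}}.
\end{equation}

Three quantities describe the CDW in real space. The first is
\begin{equation}
h_w(r)=\frac1N\sum_{{\bf q}\neq0}S({\bf q})\,\ee^{-w^2q^2}J_0(qr),
\end{equation}
with $J_0$ the Bessel function. It is the correlation function of the
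charge density smoothed by a Gaussian of width $w$, averaged over
positions and directions. The second, $\Delta_R(x_j)$, is the mean
square distance of the electrons in the disk $|y-x_j|<R$ from the best
fitting rotated and translated copy of $\Lambda$.

For the third, call two electrons neighbors if they are at most
$\sqrt2\ell$ apart. If $x$ has exactly six neighbors $y$, let
$\psi_6(x)$ be the mean of $\ee^{-6\ii\arg(y-x)}$ over them, and let
$\psi_6(x)=0$ otherwise. The bond-orientational order parameter
\cite{NH} of the disk centered at $z$ is
\begin{equation}
\Psi_R(z)=\frac1{\pi R^2}\sum_{x\in X,\ |x-z|<R}\psi_6(x).
\end{equation}

Our main result is the following. {\it There is a constant $r_0$ such
that for each $\rs\geq r_0$ and all sufficiently large $N$, every ground
state of the 2DEG has these five properties.}

(A) {\it The structure factor is concentrated at $q=G$. With the sums
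restricted to $0<q\leq\sqrt2G$,}
\begin{equation}\label{A}
\Big|\frac1N\sum_{\bf q}S({\bf q})-6\Big|
+\frac1N\sum_{\bf q}(q-G)^2S({\bf q})\leq\frac C{\xi^2}.
\end{equation}

(B) {\it For $w^2G^2\geq2$ and $r\geq1$, with $C_w$ depending only on
$w$,}
\begin{equation}\label{B}
\left|\ee^{w^2G^2}h_w(r)-6J_0(Gr)\right|\leq
\frac{C\ee^{-w^2G^2}+C_w\,r/\xi}{\sqrt r}.
\end{equation}

(C) {\it For some ${\bf q}$ with $|q-G|\leq C/\xi$,}
\begin{equation}\label{C}
1/\epsilon({\bf q},0)\leq-c\,\rs^{3/2}/\ln\rs.
\end{equation}

(D) {\it For $R\geq1$,}
\begin{equation}\label{D}
\frac1N\sum_j\langle\Delta_R(x_j)\rangle\leq C\frac{R^2}{\xi^2}.
\end{equation}

(E) {\it For $R\geq1$, with the integral taken over one cell,}
\begin{equation}\label{E}
\frac1N\int\dd^2z\,\langle|\Psi_R(z)|\rangle\geq
1-C\left(\frac1R+\frac R{\xi^2}\right).
\end{equation}

To compare with Ref.~\cite{Schakel}, fix a large $w$ in (B). Since
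$J_0(Gr)$ oscillates with an amplitude proportional to $r^{-1/2}$, the
charge correlations follow an undamped cylindrical wave out to
$r=c\,\xi$. On the way they change sign a number of times proportional
to $\xi$. A description of this wave by a complex wavevector $q$ must
therefore have
\begin{equation}
|{\rm Re}\,q-G|+|{\rm Im}\,q|\leq C\,\rs^{-1/4}\sqrt{\ln\rs}.
\end{equation}
By (C), the dielectric function itself nearly vanishes at a real
wavevector in the same range.

The proof uses Theorem 1.1 of Ref.~\cite{OpenAI}. It states that
$\Lambda$ minimizes the energy per particle among all planar
configurations of unit density, for every nonnegative pair potential
that is a completely monotone function of the squared distance. That
theorem is computer assisted and is accompanied by a formalization in
Lean. We need only the case of Gaussians and periodic configurations,
\begin{equation}\label{UO}
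\theta_X(t)\geq\theta_\Lambda(t)\quad\mbox{for all }t>0.
\end{equation}

We first bound the energy. Center on each site of $\Lambda_N$ a fixed
smooth radial orbital, scaled to have radius $b\leq1/8$. The Slater
determinant has a kinetic energy $C\gamma/b^2$ per electron. A pair at
lattice separation $y$ acquires a relative displacement of mean zero and
length at most $2b$. By Taylor's formula, the average of its Gaussian in
Eq.~(\ref{theta}) changes by at most $Cb^2t\,\ee^{-t|y|^2}$. The energy
(\ref{u}) then changes by at most $Cb^2\sum_{y\neq0}|y|^{-3}\leq Cb^2$.
Choose $b=\gamma^{1/4}$, and $N$ so large that
$u(\Lambda_N)-u(\Lambda)\leq\rs^{-1/2}$. Since $\langle u\rangle\leq E$,
\begin{equation}\label{excess}
\int_0^\infty\frac{\dd t}{\sqrt t}
\left[\langle\theta_X(t)\rangle-\theta_\Lambda(t)\right]
=2[\langle u\rangle-u(\Lambda)]\leq\frac C{\sqrt{\rs}}.
\end{equation}

This single number turns out to control the pair correlations in both
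real and reciprocal space. Define two positive measures on $s\geq0$ by
\begin{align}
\int F\,\dd\mu_1&=\Big\langle\frac1N\sum_j\sum_{y\in X,\,y\neq x_j}
F\big(|y-x_j|^2/\ell^2\big)\Big\rangle,\\
\int F\,\dd\mu_2&=\frac1N\sum_{{\bf q}\neq0}S({\bf q})F(q^2/G^2).
\end{align}
For the perfect lattice, both reduce to the same measure $\mu_0$. It is
carried by the set ${\cal L}=\{1,3,4,7,\dots\}$ of positive integers of
the form $k^2+kl+l^2$. Its mass is $6$ at $s=1$ and at most $Cj$ at
$s=j$.

Let $\mu$ be either $\mu_1$ or $\mu_2$, and put
$D(\beta)=\int\ee^{-\beta s}\dd(\mu-\mu_0)$. For $\mu_1$, this equals
$\langle\theta_X(t)\rangle-\theta_\Lambda(t)$ at $t=\beta/\pi\ell^2$.
For $\mu_2$, it equals $t[\langle\theta_X(t)\rangle-\theta_\Lambda(t)]$
at $t=\pi\ell^2/\beta$. In both cases $D\geq0$ by Eq.~(\ref{UO}), and a
change of variables in Eq.~(\ref{excess}) gives
\begin{equation}\label{L1}
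\int_0^\infty\frac{\dd\beta}{\sqrt\beta}\,|D(\beta)|\leq\frac C{\sqrt{\rs}}.
\end{equation}
Integration over $1\leq\beta\leq2$ shows in particular that
\begin{equation}\label{tail}
\int\ee^{-2s}\dd\mu\leq C.
\end{equation}

Because Eq.~(\ref{L1}) bounds the absolute value of $D$, the
exponentials may be superposed with coefficients of either sign. We use
this freedom to build a test function that vanishes on the lattice
shells beyond the first. The device is a Blaschke product, as in the
usual proof of the M\"untz-Sz\'asz theorem \cite{Rudin}. With
$M=\ln\rs$, let
\begin{equation}
P(s)=\frac{\ee^{-s}}{(1+s)^4}
\prod_{j\in{\cal L},\ 3\leq j\leq M}\left(\frac{j-s}{j+1+s}\right)^2.
\end{equation}
Each factor of the product is at most one for $s\geq0$ and has modulus
one on the line ${\rm Re}\,s=-1/2$.

Let $Q$ be a polynomial of degree at most two, and $\|Q\|$ the largest
modulus of its coefficients. The rational function $\ee^sQP$ has no
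poles to the right of $s=-1$ and decays at least as $s^{-2}$. Inverting
its Laplace transform along ${\rm Re}\,s=-1/2$, we find
\begin{equation}
Q(s)P(s)=\int_1^\infty\dd\beta\,g(\beta)\,\ee^{-\beta s},
\end{equation}
with $|g(\beta)|\leq C\|Q\|\ee^{-\beta/2}$ and $C$ independent of $M$.
By Eq.~(\ref{L1}) and Fubini's theorem, the integrals of $QP$ against
$\mu$ and $\mu_0$ differ by at most $C\|Q\|/\sqrt{\rs}$. In the latter
integral, the shells $3\leq j\leq M$ drop out and those with $j>M$
contribute at most $C\|Q\|\ee^{-M}$. Hence,
\begin{equation}\label{key}
\Big|\int QP\,\dd\mu-6\,Q(1)P(1)\Big|\leq\frac{C\|Q\|}{\sqrt{\rs}}.
\end{equation}

Next, $P$ is not too small near the first shell. No element of ${\cal
L}$ is divisible exactly once by a prime congruent to $2$ modulo $3$.
Since the reciprocals of these primes have a divergent sum, ${\cal L}$
has density zero, and
\begin{equation}
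\Sigma\equiv\sum_{j\in{\cal L},\ j\leq M}\frac1j=o(\ln M).
\end{equation}
On $0\leq s\leq2$, the logarithm of the $j$th factor of $P$ and its
first two derivatives are bounded by $C/j$. On this interval, therefore,
$1/P\leq C\ee^{C\Sigma}=M^{o(1)}$ and $|P'|+|P''|\leq C\Sigma^2$.

We apply Eq.~(\ref{key}) twice. The choice $Q=(s-1)^2$ gives
\begin{equation}\label{first}
\int(s-1)^2P\,\dd\mu\leq C/\sqrt{\rs}.
\end{equation}
The second choice is the linear polynomial for which $QP$ has value one
and slope zero at $s=1$. It has $\|Q\|\leq M^{o(1)}$. With ${\bf
1}_{[0,2]}$ the indicator function,
\begin{equation}
|QP-{\bf 1}_{[0,2]}|\leq M^{o(1)}(s-1)^2P\qquad(s\geq0).
\end{equation}
This follows from Taylor's formula for $s\leq2$ and from $|Q|\leq
C\|Q\|(s-1)^2$ for $s>2$. Combining it with Eqs.~(\ref{key}) and
(\ref{first}), and using $M^{o(1)}\leq CM$, we arrive at
\begin{equation}\label{shell}
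\big|\mu([0,2])-6\big|+\int_{[0,2]}(s-1)^2\dd\mu\leq C\eta.
\end{equation}
For $\mu=\mu_2$, this proves (A).

To obtain (B), put $\sigma=w^2G^2$ and write
\begin{equation}
\ee^\sigma h_w(r)=\int\ee^{-\sigma(s-1)}J_0(Gr\sqrt s)\,\dd\mu_2.
\end{equation}
Recall that $|J_0(x)|$ and $|J_0'(x)|$ are at most $\min(1,x^{-1/2})$.
For $s>2$, we have $\ee^{-\sigma(s-1)}\leq\ee^{4-\sigma}\ee^{-2s}$, so
that this range contributes at most $C\ee^{-\sigma}/\sqrt r$ by
Eq.~(\ref{tail}). The range $s<1/2$ has mass at most $C\eta$ and
contributes at most $C_w\eta$. The remaining range has mass $6+O(\eta)$.
There, the integrand has a slope of at most $C_w\sqrt r$, while
$\int|s-1|\,\dd\mu_2\leq C\sqrt\eta$. This range thus contributes
$6J_0(Gr)$, with an error of at most $C_w\sqrt{\eta r}$. The three parts
add up to Eq.~(\ref{B}).

For (C), Eq.~(\ref{A}) and Chebyshev's inequality show that $\sum S({\bf
q})\geq5N$ over a ring $|q-G|\leq C/\xi$. For large $N$, the ring
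contains at most $CN/\xi$ wavevectors. One of them has $S({\bf q})\geq
c\,\xi$, and Eq.~(\ref{CS}) gives Eq.~(\ref{C}).

\section{Positional vs. Orientational Order}\label{sec:order}
Properties (D) and (E) follow from Eq.~(\ref{shell}) for $\mu_1$. No
minimal distance between the electrons is assumed, and defects of every
kind are allowed. All counts below are per periodic cell.

A bond is an ordered pair of neighbors $x,y$, and $s=|y-x|^2/\ell^2$.
Call the bond bad if $|s-1|>1/100$. By Eq.~(\ref{shell}), the number
$N_{\rm b}$ of bad bonds obeys $\langle N_{\rm b}\rangle\leq C\eta N$.
Call an electron clean if it has no bad bond. A clean electron is at
least $0.99\ell$ away from all others, so that any electron has at most
$C$ clean neighbors. Let $Y$ be the set of electrons that are not clean
or have a neighbor that is not clean. It has at most $CN_{\rm b}$
members.

The number of bonds starting in $Y$ is also at most $CN_{\rm b}$. This
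is clear for those ending outside $Y$, which end on clean electrons. To
count the others, divide the cell into regions of diameter at most
$1/2$, each within $\sqrt2\ell$ of at most $C$ others. If the $k$th
region holds $m_k$ members of $Y$, there are at most $C\sum_km_k^2$
bonds within $Y$. Any two electrons in one region form a bad bond, so
that $\sum_km_k(m_k-1)\leq N_{\rm b}$, and the claim follows.

Two neighbors of an electron outside $Y$ subtend an angle of more than
$59^\circ$ at it. Such an electron therefore has at most six neighbors,
and we call it regular if it has exactly six. The number of electrons
outside $Y$ that are not regular is at most $6N$ minus the number of
bonds starting outside $Y$. The mean total number of bonds is
$N\mu_1([0,2])\geq(6-C\eta)N$. The number $N_{\rm i}$ of irregular
electrons, those in $Y$ included, thus satisfies
\begin{equation}\label{defects}
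\langle N_{\rm i}\rangle\leq C\eta N.
\end{equation}

Consecutive neighbors of a regular electron subtend less than
$65^\circ$. They are therefore neighbors of each other, and their bond
is not bad. A regular electron is thus surrounded by six nearly
equilateral triangles with clean vertices. Let ${\cal T}$ be the
collection of all these triangles. None contains an electron other than
its vertices. No two of their sides cross, because a convex
quadrilateral with sides of at least $0.99\ell$ has a diagonal of at
least $0.99\sqrt2\ell$. The triangles therefore meet only in common
sides or vertices.

A side belonging to only one triangle will be called free. Both its ends
are clean and irregular, so that there are at most $CN_{\rm i}$ free
sides. Let $s_T$ be the largest value of $|s-1|$ on the sides of the
triangle $T$. By Eq.~(\ref{shell}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{strain}
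\Big\langle\sum_Ts_T^2\Big\rangle\leq C\eta N,\qquad
\Big\langle\sum_Ts_T\Big\rangle\leq C\sqrt\eta\,N.
\end{equation}

Identify the plane with the complex numbers, with one bond of $\Lambda$
along the real axis. Each $T$ is taken to an elementary triangle of
$\Lambda$ by an orientation-preserving affine map
\begin{equation}
\Phi_T(z)=A_Tz+B_T\bar z+{\rm const},
\end{equation}
where
\begin{equation}\label{AB}
\big||A_T|-1\big|+|B_T|\leq Cs_T.
\end{equation}
The map is unique up to an orientation-preserving symmetry of $\Lambda$,
which multiplies $A_T$ and $B_T$ by the same sixth root of unity. Once
$\Phi_T$ is chosen, exactly one choice on an adjacent triangle agrees
with it on the common side.

For positional order, we follow the strategy of Theil \cite{Theil} and
use the rigidity theorem of Friesecke, James, and M\"uller \cite{FJM}.
It states that for any map $\Phi$ from a disk to the plane with
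square-integrable gradient, there is a rotation $O$ such that
\begin{equation}\label{FJM}
\int|\nabla\Phi-O|^2\leq C\int{\rm dist}^2\big(\nabla\Phi,{\rm SO}(2)\big).
\end{equation}
By scaling, $C$ does not depend on the radius.

Each irregular electron has at most $CR^2$ regular ones within a
distance $R+4$. By Eq.~(\ref{defects}), the mean fraction of the $x_j$
that are irregular or lie within $R+4$ of an irregular electron is at
most $C\eta R^2$. Since $\Delta_R\leq1$, their contribution satisfies
Eq.~(\ref{D}).

For any other $x_j$, the disk ${\cal D}$ of radius $R+2$ around it meets
no free side and is therefore covered by triangles. Continue one of the
maps $\Phi_T$ from triangle to triangle. It returns to itself around
each vertex, since the six triangles there go to the six around a site
of $\Lambda$. As ${\cal D}$ is simply connected, the result is a
continuous map $\Phi$ on ${\cal D}$ that takes electrons to sites of
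$\Lambda$. Equations (\ref{AB}) and (\ref{FJM}) and the Poincar\'e
inequality give
\begin{equation}
\int_{\cal D}\dd^2z\,|\Phi(z)-Oz-z_0|^2\leq
CR^2\sum_{T\cap{\cal D}\neq\emptyset}s_T^2
\end{equation}
for some $z_0$. The function $\Phi(z)-Oz-z_0$ is affine on each
triangle, so that its squared modulus at a vertex is at most $C$ times
the integral over an adjoining triangle. The disk of radius $R$ holds at
least $cR^2$ electrons. Comparison with the lattice
$O^{-1}(\Lambda-z_0)$ then yields
\begin{equation}
\Delta_R(x_j)\leq C\sum_{T\cap{\cal D}\neq\emptyset}s_T^2.
\end{equation}
In the sum over these $x_j$, each triangle occurs at most $CR^2$ times,
and Eq.~(\ref{strain}) completes the proof of (D).

Property (D) also fixes the amplitude of the CDW. If ${\bf G}$ is a
shortest reciprocal vector of the fitted lattice, the mean of
$\ee^{\ii{\bf G}\cdot y}$ over the electrons in the disk has modulus at
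least $1-G^2\Delta_R/2$. For $R\ll\xi$, the modulation thus has nearly
the largest possible amplitude.

Orientational order extends to disks that may contain many defects,
where no map $\Phi$ need exist. Rigidity estimates in the presence of
dislocations were obtained by M\"uller, Scardia, and Zeppieri
\cite{MSZ}. To cover disclinations as well, we use the two fields
\begin{equation}
\psi=A_T^6,\qquad\phi=6A_T^5B_T\qquad\mbox{on }T,
\end{equation}
which do not depend on the choice of $\Phi_T$. Both are set to zero
outside the triangles. With
$\partial=(\partial_1-\ii\partial_2)/2$ and
$\bar\partial=(\partial_1+\ii\partial_2)/2$, write
\begin{equation}\label{CR}
\bar\partial\psi=\partial\phi+\zeta.
\end{equation}
The source $\zeta$ is a measure carried by the sides. On a side with
unit tangent $\tau$, its line density has the modulus
$\frac12\big|[\psi]\tau+[\phi]\bar\tau\big|$, where square brackets
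denote the jump across the side.

On a free side this density is bounded. On a side shared by $T$ and
$T'$, choose the two maps to agree, so that $[A]\tau+[B]\bar\tau=0$. In
particular $|[A]|\leq|B_T|+|B_{T'}|$, and
\begin{equation}
[\psi]\tau+[\phi]\bar\tau=6A_T^5\big([A]\tau+[B]\bar\tau\big)
+O(s_T^2+s_{T'}^2).
\end{equation}
The term of first order in the strain vanishes. By
Eqs.~(\ref{defects}), (\ref{strain}), and (\ref{AB}), the total
variation of $\zeta$ and the squared $L^2$ norm of $\phi$ obey
\begin{equation}\label{source}
\big\langle\|\zeta\|_1+\|\phi\|_2^2\big\rangle\leq C\eta N.
\end{equation}

Let $\chi_R$ equal $1/\pi R^2$ on the disk $|z|<R$, let
\begin{equation}
K(z)=\frac1{\pi z}\left(1-\frac{|z|^2}{R^2}\right)
\end{equation}
on the same disk, and let both vanish outside. Then $\bar\partial
K=\delta-\chi_R$, with $\delta$ the Dirac function, and
$\|K\|_1\leq2R$. Convolving Eq.~(\ref{CR}) with $K$ gives
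\begin{equation}
\psi-\chi_R*\psi=(\partial K)*\phi+K*\zeta.
\end{equation}
The Fourier transform of $\partial K$ has the same modulus as that of
$\bar\partial K$, which is at most $2$. The first term on the right thus
has an $L^2$ norm of at most $2\|\phi\|_2$, while the second has an
$L^1$ norm of at most $2R\|\zeta\|_1$. From Eq.~(\ref{source}),
\begin{equation}\label{smooth}
\big\langle\|\psi-\chi_R*\psi\|_1\big\rangle\leq C(\sqrt\eta+\eta R)N.
\end{equation}
There are at least $2(N-N_{\rm i})$ triangles, each of area
$1/2+O(s_T)$. Hence,
\begin{equation}\label{mass}
\langle\|\psi\|_1\rangle\geq(1-C\sqrt\eta)N.
\end{equation}

It remains to pass from $\chi_R*\psi$ to $\Psi_R$. Move one third of the
integral of $\psi$ over each triangle to each of its vertices. Since the
moves are over bounded distances, the convolution with $\chi_R$ changes
by at most $CN/R$ in $L^1$ norm. A side $x,y$ of $T$ has
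$\ee^{-6\ii\arg(y-x)}=A_T^6+O(s_T)$. A regular electron $x$ therefore
receives the weight $\psi_6(x)$, up to an error $C\sum_{T\ni x}s_T$. At
an irregular electron the error is bounded. Consequently,
\begin{equation}\label{discrete}
\big\langle\|\Psi_R-\chi_R*\psi\|_1\big\rangle\leq C(1/R+\sqrt\eta)N.
\end{equation}
Since $2\sqrt\eta\leq1/R+\eta R$, Eqs.~(\ref{smooth})--(\ref{discrete})
prove (E).

\section{Bosons and Impurities}\label{sec:Bose}
The statistics of the particles entered only through upper bounds on the
ground-state energy. That energy is no higher for bosons than for
fermions. All results therefore hold for the charged Bose gas as well,
with the same thresholds and constants.

Properties (A), (B), (D), and (E) were derived from Eq.~(\ref{excess})
and no other feature of the state. They hold in every state whose energy
per electron exceeds the minimum by at most $C/\sqrt{\rs}$. In
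particular, they survive an arbitrary impurity potential bounded by
$C/\sqrt{\rs}$, which is the scale of the zero-point energy.

Several questions remain open. The lengths $\xi$ and $\xi^2$ are lower
bounds, and we have not proved the infinite-range order expected at
fixed large $\rs$. The constant $r_0$ has not been evaluated. The
wavevector and damping were obtained from the correlation function, and
no analytic continuation of $\epsilon(q,0)$ to complex $q$ is claimed.
The thresholds following from Eqs.~(\ref{over}) and (\ref{kappa}) are
sufficient but not sharp. Finally, Eq.~(\ref{UO}) has no counterpart in
3D, where the wavevector is left undetermined.

To summarize, negative compressibility and overscreening are exact
properties of the dilute electron gas in both 2D and 3D. In the 2DEG,
the associated charge modulation has, at low density, the wavevector and
amplitude of the triangular Wigner crystal. Its damping rate vanishes at
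least as fast as $\rs^{-1/4}\sqrt{\ln\rs}$, and its orientation persists
over a number of interparticle distances at least of order
$\sqrt{\rs}/\ln\rs$.

\begin{thebibliography}{99}
\bibitem{EPW} J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys.
Rev. Lett. {\bf 68}, 674 (1992).
\bibitem{TC} B. Tanatar and D. M. Ceperley, Phys. Rev. B {\bf 39}, 5005
(1989).
\bibitem{CeAd} D. M. Ceperley and B. J. Alder, Phys. Rev. Lett. {\bf
45}, 566 (1980).
\bibitem{Schakel} A. M. J. Schakel, {\it On the Ground State of Electron
Gases at Negative Compressibility}, arXiv:cond-mat/0103524 (2001).
\bibitem{DKM} O. V. Dolgov, D. A. Kirzhnits, and E. G. Maksimov, Rev.
Mod. Phys. {\bf 53}, 81 (1981).
\bibitem{Takada} Y. Takada, Phys. Rev. B {\bf 94}, 245106 (2016).
\bibitem{KR} A. D. Kaplan and A. Ruzsinszky, arXiv:2308.15392 (2023).
\bibitem{Gunes} M. H. G\"une\c{s}, Y. Yang, V. Gorelov, M. A. Morales,
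M. Gatti, L. Reining, and S. Zhang, arXiv:2610.40093 (2026).
\bibitem{Wigner} E. Wigner, Phys. Rev. {\bf 46}, 1002 (1934).
\bibitem{DN} N. D. Drummond and R. J. Needs, Phys. Rev. Lett. {\bf 102},
126402 (2009).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, in {\it Functional
Integration and its Applications}, edited by A. M. Arthurs (Clarendon,
Oxford, 1975).
\bibitem{JJ} S. Jansen and P. Jung, Commun. Math. Phys. {\bf 331}, 1133
(2014).
\bibitem{OpenAI} OpenAI, {\it Universal optimality of the triangular
lattice}, preprint, 23 September 2026; see also {\it An atomic
certificate for triangular-lattice universal optimality}, preprint, 26
September 2026, and its Lean formalization, at github.com/openai/math.
\bibitem{CK} H. Cohn and A. Kumar, J. Amer. Math. Soc. {\bf 20}, 99
(2007).
\bibitem{PS} M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. {\bf
148}, 3047 (2020).
\bibitem{MS} C. B. Muratov and T. M. Simon, {\it Wigner crystallization
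in the plane}, arXiv:2612.00414 (2026), Theorems 2.4 and 2.9.
\bibitem{PN} D. Pines and P. Nozi\`eres, {\it The Theory of Quantum
Liquids} (Benjamin, New York, 1966).
\bibitem{CE} H. Cohn and N. Elkies, Ann. Math. {\bf 157}, 689 (2003).
\bibitem{Fock} V. Fock, Z. Phys. {\bf 63}, 855 (1930).
\bibitem{LR} D. Lee and A. Rose, arXiv:2612.24325 (2026), Lemma 3.1.
\bibitem{LN} E. H. Lieb and H. Narnhofer, J. Stat. Phys. {\bf 12}, 291
(1975).
\bibitem{COU} L. Clozel, H. Oh, and E. Ullmo, Invent. Math. {\bf 144},
327 (2001).
\bibitem{CM} R. A. Coldwell-Horsfall and A. A. Maradudin, J. Math. Phys.
{\bf 1}, 395 (1960).
\bibitem{NH} D. R. Nelson and B. I. Halperin, Phys. Rev. B {\bf 19},
2457 (1979).
\bibitem{Rudin} W. Rudin, {\it Real and Complex Analysis}, 3rd ed.
(McGraw-Hill, New York, 1987), Chap. 15.
\bibitem{Theil} F. Theil, Commun. Math. Phys. {\bf 262}, 209 (2006).
\bibitem{FJM} G. Friesecke, R. D. James, and S. M\"uller, Commun. Pure
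Appl. Math. {\bf 55}, 1461 (2002), Theorem 3.1.
\bibitem{MSZ} S. M\"uller, L. Scardia, and C. I. Zeppieri, Indiana Univ.
Math. J. {\bf 63}, 1365 (2014).
\end{thebibliography}

\end{document}
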